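\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbf B}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{\textbf{Sharp interior curvature estimates for the graphical scalar curvature equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension $n\ge3$, we bound the interior curvature of an admissible graph of constant positive scalar curvature quadratically in the gradient and exponentially in the height. The exponential rate is optimal on small balls when $n\ge9$. The quadratic bound comes from a local estimate for hypersurfaces whose exponent is optimal in every dimension. The proof averages the logarithm of the distance function over many scales and uses a Sobolev inequality on the Gauss graph.
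\end{abstract}

\section{Introduction}

Let $u$ be a function on a ball $B_R\subset\R^n$, put $W=\sqrt{1+|Du|^2}$, and let $\kappa[u]$ be the principal curvatures of its graph for the downward normal. We study
\begin{equation}\label{eq}
 \sigma_2(\kappa)=1,\qquad \kappa\in\Gamma_2=\{\sigma_1>0,\ \sigma_2>0\}.
\end{equation}

Interior second-derivative estimates for such equations go back to Heinz \cite{Heinz} in dimension two. They fail for $\sigma_k$ when $k\ge3$ \cite{Urbas}. For the Hessian equation $\sigma_2(D^2u)=1$, they are due to Warren and Yuan \cite{WY} for $n=3$, Shankar and Yuan \cite{SY} for $n=4$, and Li and Wu \cite{LW} for all $n$. H\"older and Dini right-hand sides are treated in \cite{CZZ,HLT}.

For \eqref{eq}, Guan and Qiu \cite{GQ} treated convex solutions and Qiu \cite{Qiu} treated $n=3$. Fan and Shankar \cite{FS} obtained an estimate for $n=4$ that involves the modulus of continuity of $Du$. Qiu and Yan \cite{QY} then proved in all dimensions that
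\[
 \sup_{B_{1/2}}|\kappa[u]|\le C\bigl(n,\|u\|_{C^1(B_{3/2})}\bigr),
\]
and Han and Ma \cite{HM} extended their method to curvature quotients. These two papers give no growth rate for the constant. In \cite{QY} even the exponent of the Pogorelov estimate depends on the gradient bound. We prove the following.

\begin{theorem}\label{main}
Let $n\ge3$, and let $u\in C^\infty(B_R)$ solve \eqref{eq}. Then, with $C=C(n,R)$,
\begin{align}
 \sup_{B_{R/2}}W\,|\kappa[u]|&\le C\bigl(1+\|Du\|_{L^\infty(B_R)}^2\bigr),\label{quad}\\
 \sup_{B_{R/2}}|\kappa[u]|&\le \exp\bigl(C(1+\osc_{B_R}u)\bigr).\label{expo}
\end{align}
\end{theorem}

Both bounds follow from a local statement. Let $\BB_r$ denote a ball in $\R^{n+1}$, and let $e=(0,\dots,0,1)$. For a hypersurface with unit normal $\nu$, let $H$ be the mean curvature and define $W$ by $1/W=-\nu\cdot e$.

\begin{theorem}\label{local}
Let $n\ge3$, and let $\Sigma$ be a smooth, connected, properly embedded hypersurface in $\BB_{4R}$ satisfying \eqref{eq}. If $0<W\le K$ and $\int_\Sigma H\le\Lambda$, then
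\[
 \sup_{\Sigma\cap\BB_R}W|\kappa|\le C(n,R,\Lambda)\,K^2 .
\]
\end{theorem}

\begin{theorem}\label{sharp}
Let $0<R\le R_0(n)$, with $R_0(n)$ sufficiently small.

\emph{(a)} For every $n\ge3$, the factor $K^2$ in Theorem~\ref{local} cannot be replaced by $o(K^2)$.

\emph{(b)} Let $n\ge9$. There is $c>0$ such that, for all large $M$ and $K$, equation \eqref{eq} has solutions $u,\tilde u\in C^\infty(B_R)$ with
\[
 \osc u\le M,\quad \sup_{B_{R/2}}|\kappa[u]|\ge e^{cM},
 \qquad
 |D\tilde u|\le K,\quad \sup_{B_{R/2}}|\kappa[\tilde u]|\ge cK^{2/7}.
\]
\end{theorem}

\begin{remark}
Thus, on small balls and for $n\ge9$, the true growth is exponential in the height and polynomial in the gradient. The examples in (a) are not graphs over a fixed ball. We do not determine the best exponent in \eqref{quad}, which in the setting of (b) lies in $[2/7,2]$. We also make no claim that Theorem~\ref{main} is optimal for $n\le8$.
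\end{remark}

The proofs in \cite{LW,QY} compare $u$ with the solution of an auxiliary Dirichlet problem. We use only the distance $d$ to $\Sigma$ itself. By the compression inequality of \cite{QY}, the translates of $-\log d$ are subharmonic on $\Sigma$ for the linearized operator. They gain a term of size $H/(dH_Y)$, where $Y$ is the nearest point. The quantity $dH_Y$ measures how far the normal turns at scale $d$. Unless the gain is already large for another reason, the total turning over all scales is bounded. An average over $J$ scales therefore gains $cJH$. The resulting function is analogous to the weights of Catlin \cite{Cat} and McNeal \cite{McN} for the $\bar\partial$-Neumann problem.

This function may have large oscillation, which would spoil the exponent. We show that almost all of the measure $H\,d\mu$ lies on a few of its unit level bands, and we flatten the function elsewhere. This step uses a Sobolev inequality on the Gauss graph $(X,\nu)$. Qiu \cite{Qiu} applied the Michael--Simon inequality to that submanifold when $n=3$. In higher dimensions we apply its tensor version \cite{WuYi}.

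Section~\ref{prelim} collects the known results we need. Section~\ref{sub} constructs the subharmonic function. Section~\ref{int} proves Theorems~\ref{local} and~\ref{main}, and Section~\ref{ex} proves Theorem~\ref{sharp}.

\section{Preliminaries}\label{prelim}

Let $A=\nabla\nu$ be the shape operator and $d\mu$ the area measure. Put
\[
 T=HI-A,\quad Q=\tr(TA^2),\quad \Delta_T=T^{ij}\nabla^2_{ij},\quad
 |\xi|_T^2=T(\xi,\xi),\quad dm=H\,d\mu .
\]
Order the curvatures so that $\kappa_1\ge\dots\ge\kappa_n$. From $H^2=|A|^2+2$ we get
\begin{equation}\label{alg}
 |A|<H\le n\kappa_1,\qquad \frac1H\le T\le2H,\qquad
 T^{ii}\ge\frac H4\ \ (i\ge2),\qquad Q\ge\frac H{n^2}.
\end{equation}
The tensor $T$ is divergence-free. With $w=\log W$,
\begin{equation}\label{ids}
 \Delta_TX=-2\nu,\qquad \Delta_T\nu=-Q\nu,\qquad \Delta_Tw=Q+|\nabla w|_T^2 .
\end{equation}
G{\aa}rding's inequality gives $T:B\ge2\sqrt{\sigma_2(B)}$ for $B\in\Gamma_2$.

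We quote three results. The second rests on the projection argument of \cite{SY}, and the third builds on \cite{Bre,Ser}.

\begin{lemma}[{\cite[Lemma 3.4]{QY}}]\label{compr}
Let $n\ge3$ and $a=\frac{n-2}{n-1}$. Let $M\in\Gamma_2$ be a symmetric $n\times n$ matrix with $M<I$, and put $\DD(M)=M(I-M)^{-1}$. The restriction $\DD'$ of $\DD(M)$ to any hyperplane satisfies $\sigma_2(\DD')+a\sigma_1(\DD')\ge a\sigma_2(M)$.
\end{lemma}

\begin{lemma}[{\cite[Proposition 4.1, Lemma 4.2]{QY}}]\label{jac}
Let $n\ge3$ and assume \eqref{eq}. Where $H\ge2$, in a principal frame,
\[
 \Delta_T\log H\ge-Q+\sum_i\Theta_iT^{ii}(\log H)_i^2 .
\]
Here $\Theta_i\ge-\frac{n-4}n$ for all $i$, and $\Theta_i\ge\frac12$ if $|\kappa_i|\le H/8$.
\end{lemma}

\begin{lemma}[\cite{WuYi}]\label{ms}
Let $\mathcal N$ be a compact $n$-dimensional submanifold of $\R^{2n+2}$ with second fundamental form $\mathrm{II}$ and conormal $\mathbf n$. For every smooth positive definite symmetric tensor $S$ on $\mathcal N$,
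\[
 \Bigl(\int_{\mathcal N}(\det S)^{\frac1{n-1}}\Bigr)^{\frac{n-1}n}
 \le C(n)\Bigl(\int_{\mathcal N}\bigl|\dv S+S:\mathrm{II}\bigr|+\int_{\partial\mathcal N}|S\mathbf n|\Bigr).
\]
\end{lemma}

\section{A strongly subharmonic function}\label{sub}

In this section $\Sigma$ is as in Theorem~\ref{local}. The positive constants $c,C$ depend only on $n$.

\begin{theorem}\label{weight}
There are $c_0(n)\in(0,1]$ and $J_0(n,R)$ such that, for every $J\ge J_0$, some smooth function $\Phi$ on $\Sigma\cap\BB_{3R}$ satisfies
\[
 \Delta_T\Phi\ge c_0|\nabla\Phi|_T^2,\qquad
 |\nabla\Phi|\le CKe^{3J},\qquad
 \Delta_T\Phi\ge cJH-CKe^{3J}.
\]
\end{theorem}

\subsection{The distance function}

Let $\Omega$ be the component of $\BB_{4R}\setminus\Sigma$ into which $-\nu$ points. We work in the part of $\Omega$ within distance $R/2$ of $\Sigma\cap\BB_{3R}$, and put
\[
 d=\dist(\cdot,\Sigma),\qquad \varphi=-\log d .
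\]
If $|\xi|<1/K$, then $-\nu\cdot(e+\xi)>0$ on $\Sigma$, so a segment in the direction $e+\xi$ cannot leave $\Omega$ through $\Sigma$. Hence
\begin{equation}\label{gap}
 h/K\le d(X+he)\le h\qquad(X\in\Sigma\cap\BB_{3R},\ 0<h\le R/4).
\end{equation}

The function $d$ is locally semiconcave. Almost every $z$ has a unique nearest point $Y\in\Sigma$ and is not a focal point. At such a point $dA_Y<I$, so $dH_Y<n$, and
\[
 Dd=-N,\qquad -D^2d=A_Y(I-dA_Y)^{-1},\qquad\text{where }N=\nu(Y).
\]
Tangential tensors are always extended by zero in the normal direction. Therefore, as measures,
\[
 -D^2d=A_Y\,dz+\mathcal B,\qquad \mathcal B\ge0,
\]
and the absolutely continuous part of $\mathcal B$ has density $dA_Y^2(I-dA_Y)^{-1}\ge dA_Y^2/(n+1)$.

Fix $X\in\Sigma\cap\BB_{3R}$, and let $T,H,\nu$ be the values at $X$. The constant-coefficient operator
\[
 \LL=T:D^2-2\nu\cdot D
\]
computes $\Delta_T$ at $X$ for restrictions of ambient functions. Let $\Pi$ be the orthogonal projection onto the principal directions of $\kappa_2,\dots,\kappa_n$ at $X$, so that $T\ge\frac H4\Pi$. Define a function $g$ and a measure $\mathfrak g$ by
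\[
 g=\frac{|\Pi Dd|^2}{d^2}+|\Pi A_Y|^2+\frac1{dH_Y},\qquad
 \mathfrak g=g\,dz+\frac{\Pi:\mathcal B}d .
\]
The first inequality below is the computation of \cite[Proposition 3.5]{QY}.

\begin{lemma}\label{gain}
In the sense of measures, $\LL\varphi\ge\frac1{n-1}|D\varphi|_T^2$ and $\LL\varphi\ge cH\mathfrak g-2/d$.
\end{lemma}

\begin{proof}
The singular part of $\LL\varphi$ is that of $T:\mathcal B/d$, and it satisfies both inequalities. With $M=dA_Y$ and $t=\nu\cdot N$, the density of $\LL\varphi$ is
\[
 d^{-2}\bigl(T:\DD(M)+|N|_T^2-2td\bigr).
\]
Let $B$ be the restriction of $\DD(M)+aN\otimes N$ to $\nu^\perp$. Choose orthonormal bases of $\nu^\perp$ and $N^\perp$ with $n-1$ common vectors, and let $\DD'$ be the corresponding block of $\DD=\DD(M)$. Then
\begin{align*}
 \sigma_1(B)&=t^2\sigma_1(\DD)+(1-t^2)\bigl(\sigma_1(\DD')+a\bigr),\\
 \sigma_2(B)&=t^2\sigma_2(\DD)+(1-t^2)\bigl(\sigma_2(\DD')+a\sigma_1(\DD')\bigr).
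\end{align*}
Since $\DD\ge M$, Lemma~\ref{compr} gives $B\in\Gamma_2$ and $\sigma_2(B)\ge t^2\sigma_2(M)$. Thus
\begin{equation}\label{star}
 T:\DD(M)+a|N|_T^2\ge2|t|\sqrt{\sigma_2(M)} .
\end{equation}
As $\sigma_2(M)=d^2$, the first inequality follows.

Inequality \eqref{star} holds for any matrix on $N^\perp$ that lies in $\Gamma_2$ and is less than $I$. Apply it to
\[
 M_1=\theta(M-\varepsilon I),\qquad \theta=\frac{1+a}2,\qquad
 \varepsilon=\frac{\sigma_2(M)}{n\sigma_1(M)}=\frac d{nH_Y}\le\frac12 .
\]
This matrix lies in $\Gamma_2$ because $n\varepsilon<\sigma_1(M)$ and $(n-1)\varepsilon\sigma_1(M)<\sigma_2(M)$. The eigenvalues of $M$ lie in $(-n,1)$. Comparing eigenvalues on $N^\perp$ gives
\[
 \DD(M)\ge\theta^{-1}\DD(M_1)+cM^2(I-M)^{-1}+c\varepsilon I .
\]
Since $a/\theta<1$ and $\tr T=(n-1)H$, we obtain
\[
 T:\DD(M)+|N|_T^2\ge c\bigl(|N|_T^2+T:M^2(I-M)^{-1}+\varepsilon H\bigr).
\]
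Divide by $d^2$ and use $T\ge\frac H4\Pi$.
\end{proof}

\subsection{The sum over scales}

Put $h_k=e^{-kJ}$ for $k=1,2,3$, and
\[
 h_4=\frac{h_3}K,\qquad \tau_*=\frac{h_4}{100K},\qquad
 \omega(h)=\min\{1,(h/h_3)^{3/2}\}.
\]
Fix a radial mollifier $\rho$ supported in $\BB_1$ and positive on $\overline\BB_{1/2}$, and let $\rho_\tau$ be its rescaling to radius $\tau$. For $h_4\le h\le h_1$, set $f(h)=d(X+he)$ and
\[
 \bar g(h)=(\mathfrak g*\rho_{\tau_*})(X+he)+f(h)^{-n-1}\,\mathfrak g\bigl(\BB_{f(h)/600}(X+he)\bigr).
\]

\begin{lemma}\label{scales}
If $J\ge J_0$, then $\displaystyle\int_{h_4}^{h_1}\bar g\,\omega\,\frac{dh}h\ge cJ^2$.
\end{lemma}

\begin{proof}
We may assume that the integral is at most $J^2$. Put $E=h\sqrt{\bar g}+h^2\bar g$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
 \int_{h_4}^{h_1}\sqrt{\bar g}\,dh+\int_{h_3}^{h_1}E\,\frac{dh}h\le CJe^{-J},
\end{equation}
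which is as small as we wish.

The projection $P=I-\Pi$ has rank two, and its range contains $\nu$. Hence $\beta:=|Pe|\ge1/K$. Choose orthonormal coordinates in which the range of $P$ is the $z_1z_2$-plane and $Pe=\beta\partial_1$. Write $d_1,d_2$ for the corresponding derivatives of $d$.

We use two bundles of straight lines
\[
 z(h,\xi)=X+he+\tau(h)\xi,\qquad v=\partial_hz=e+\tau'\xi,\qquad|\xi|<1 .
\]
The \emph{thin} bundle has $\tau=\tau_*$. The \emph{wide} bundle has $\tau=\gamma\beta h$, where $\gamma=1/6000$. Brackets $\av{\cdot}$ denote the average against $\rho(\xi)\,d\xi$ at fixed $h$; for a measure this means the corresponding pairing.

\emph{Step 1: an upper bound for $f$.} For the thin bundle, $F=\av d$ satisfies $|F-f|\le f/100$ and
\begin{equation}\label{Fp}
 \bigl|F'-\beta\av{d_1}\bigr|\le\av{|\Pi Dd|}\le CF\sqrt{\bar g}.
\end{equation}
Gronwall's inequality and \eqref{small} give $F(h)\le C(h_4+\beta h)$. Since $h_4\le\beta h_3$, the thin bundle satisfies
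\begin{equation}\label{ok}
 d\le C\beta h,\qquad \av{\mathfrak g}\le C\bar g
\end{equation}
for $h_3\le h\le h_1$.

\emph{Step 2: the total turning is bounded.} For $\zeta$ in the range of $P$, we claim that
\begin{equation}\label{rank}
 A_Y(\zeta,\zeta)\ge H_Y|PN\wedge\zeta|^2-C\sqrt g\,|\zeta|^2 .
\end{equation}
If $|PN|<1/2$, this follows from $|A_Y|<H_Y<n/d\le2n\sqrt g$. Otherwise, complete $p=PN/|PN|$ to an orthonormal basis $p,p^*$ of the range of $P$. Since $A_YN=0$, we have $|A_Yp|\le2|\Pi A_Y|$. Taking the trace gives $A_Y(p^*,p^*)=H_Y+O(\sqrt g)$, and \eqref{rank} follows.

Consider either bundle on a subinterval of $[h_3,h_1]$ where \eqref{ok} holds. Put
\[
 q(h)=\beta^{-1}\av{Dd\cdot Pv},\qquad s=\beta^{-1}|PDd\wedge Pv| .
\]
Then $|q|\le2$ and $-\beta q'=\av{A_Y(v,Pv)+\mathcal B(v,Pv)}$. Also
\[
 |A_Y(\Pi v,Pv)|\le C\beta\sqrt g,\qquad
 \mathcal B(v,Pv)\ge-\tfrac14\mathcal B(\Pi v,\Pi v)\ge-Cd\,\mathfrak g .
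\]
Together with \eqref{ok} and \eqref{rank}, these give
\begin{equation}\label{mono}
 -hq'\ge c\av{dH_Ys^2}-CE .
\end{equation}

\emph{Step 3: a lower bound for $s$.} We find a bundle and an interval $\mathcal I\subset[h_3,h_1]$ with $\int_{\mathcal I}dh/h\ge J/2$ on which \eqref{ok} holds and
\begin{equation}\label{slow}
 \av s\ge c-CE .
\end{equation}
Let $\eta=|\Pi Dd|/\beta$. By \eqref{ok}, $\av\eta\le CE$. Since $Dd\cdot e=1/W(Y)>0$, we have $d_1\ge-\eta$. As $|Dd|=1$, it follows that
\begin{equation}\label{unit}
 d_1+|d_2|\ge1-3\eta .
\end{equation}
For the thin bundle, $q=\av{d_1}$ and $s=|d_2|$. We distinguish two cases according to this $q$.

\emph{Case 1: $q(h_2)\le1/2$.} By \eqref{mono} and \eqref{small}, $q\le2/3$ on $\mathcal I=[h_2,h_1]$. Then \eqref{unit} gives \eqref{slow} for the thin bundle.

\emph{Case 2: $q(h_2)>1/2$.} Now $q\ge1/3$ on $[h_3,h_2]$. Integrating \eqref{Fp} over $[h/2,h]$ gives $f\ge\beta h/10$ on $\mathcal I=[2h_3,h_2]$. The wide bundle therefore has $cf\le\tau\le f/600$ on $\mathcal I$, and so satisfies \eqref{ok}. For this bundle,
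\[
 s=|\gamma\xi_2d_1-(1+\gamma\xi_1)d_2| .
\]
Thus $|d_2|\le2s+2\gamma$, and \eqref{unit} gives $d_1\ge\frac12-2s-3\eta$.

Write $\xi_2\rho=-\partial_2\tilde\rho$, with $\tilde\rho\ge0$ radial and supported in $\BB_1$. By \eqref{rank}, $d_{22}\le C\sqrt g$ as measures. Hence
\[
 \av{\xi_2(1+\gamma\xi_1)d_2}=\tau\int(1+\gamma\xi_1)\tilde\rho\,d_{22}\,d\xi\le CE .
\]
Since $|\xi_2|\le1$, we conclude that
\[
 \av s\ge\gamma\av{\xi_2^2d_1}-CE\ge\tfrac\gamma2\av{\xi_2^2}-2\gamma\av s-CE .
\]
This is \eqref{slow}.

\emph{Step 4: conclusion.} By \eqref{slow}, the Cauchy--Schwarz inequality and \eqref{mono},
\[
 cJ^2\le\Bigl(\int_{\mathcal I}\av s\frac{dh}h\Bigr)^2
 \le\int_{\mathcal I}\av{dH_Ys^2}\frac{dh}h\int_{\mathcal I}\Bigl\langle\frac1{dH_Y}\Bigr\rangle\frac{dh}h
 \le C\int_{\mathcal I}\bar g\,\frac{dh}h .
\]
Since $\omega=1$ on $\mathcal I$, the lemma follows.
\end{proof}

\subsection{Construction of the function}

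\begin{proof}[Proof of Theorem~\ref{weight}]
We first mollify $\varphi$ at a scale comparable to $d$. Fix a smooth function $0\le\chi\le1$, supported in $(-1,1)$, with $\chi=1$ on $[-\frac12,\frac12]$ and $\chi'^2\le C\chi$. For $j\in\mathbb Z$, put
\[
 \varphi_*=\varphi*\rho_{\tau_*},\qquad \tau_j=\frac{e^{-j}}{100},\qquad
 \varphi_j=\varphi*\rho_{\tau_j},\qquad \chi_j=\chi(\varphi_*-j).
\]
We evaluate these only near the points $X+he$ with $h_4\le h\le h_1$, where $d\ge100\tau_*$. On the support of $\chi_j$ we have $d/300\le\tau_j\le3d/100$ and $|\varphi_j-\varphi_*|\le1$. Define
\[
 \Psi=C_0\varphi_*+\sum_j\chi_j(\varphi_j-\varphi_*).
\]
This function is smooth, does not depend on $X$, and satisfies $|D\Psi|\le C/d$.

By Jensen's inequality, $\varphi_*$ and $\varphi_j$ inherit the first inequality of Lemma~\ref{gain}. Using it to absorb the gradient terms gives
\[
 \LL\bigl(\chi_j(\varphi_j-\varphi_*)\bigr)\ge\tfrac12\chi_j\LL\varphi_j-C\LL\varphi_* .
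\]
At most two indices contribute at each point. So, for $C_0=C_0(n)$ large,
\[
 \LL\Psi\ge\LL\varphi_*+\tfrac12\sum_j\chi_j\LL\varphi_j\ge c|D\Psi|_T^2 .
\]
Some $\chi_j$ equals $1$ at each point. The second inequality of Lemma~\ref{gain} and \eqref{gap} therefore give
\[
 \LL\Psi(X+he)\ge cH\bar g(h)-CK/h .
\]
Now set
\[
 \Phi(X)=\frac1J\int_{h_4}^{h_1}\Psi(X+he)\,\omega(h)\,\frac{dh}h .
\]
We have $\int\omega\,dh/h\le3J$ and $\int\omega\,dh/h^2\le3e^{3J}$. The three assertions follow, respectively, from Jensen's inequality, from \eqref{gap}, and from Lemma~\ref{scales}.
\end{proof}

\section{The Sobolev inequality and the interior estimate}\label{int}

From now on constants may depend on $n,R,\Lambda$. They never depend on $K$ or $J$.

\subsection{The Sobolev inequality}

\begin{lemma}\label{sob}
For every compactly supported Lipschitz function $\phi$ on $\Sigma$,
\[
 \Bigl(\int|\phi|^{\frac{2n}{n-1}}dm\Bigr)^{\frac{n-1}n}\le C(n)\int|\nabla\phi|_T^2\,d\mu .
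\]
\end{lemma}

\begin{proof}
We may assume that $\phi$ is smooth. The embedding $\mathcal F=(X,\nu)$ has metric $I+A^2$ and volume element $\mathcal J\,d\mu$, where $\mathcal J=\prod_i\sqrt{1+\kappa_i^2}$. For a positive function $\eta$, consider the contravariant tensor $S^{ij}=\eta T^{ij}/\mathcal J$ on $\mathcal F(\Sigma)$. In the metric $I+A^2$,
\begin{align*}
 (\det S)^{\frac1{n-1}}\mathcal J&=\eta^{\frac n{n-1}}(\mathcal J\det T)^{\frac1{n-1}},\\
 (\dv S+S:\mathrm{II})\,\mathcal J&=\dv_\Sigma(\eta T\nabla\mathcal F)=d\mathcal F(T\nabla\eta)-\eta\,(2\nu,Q\nu).
\end{align*}
By \eqref{alg}, $\mathcal J\det T\ge\kappa_1T^{11}(H/4)^{n-1}\ge cH^{n-1}$ and $|d\mathcal F(T\nabla\eta)|^2\le CQ|\nabla\eta|_T^2$.

Apply Lemma~\ref{ms} with $\eta=\phi^2+\varepsilon$ on a compact domain containing the support of $\phi$, and let $\varepsilon\to0$. The left side of the asserted inequality is then at most $C\int(|\nabla\phi|_T^2+Q\phi^2)\,d\mu$. Finally, testing the last identity in \eqref{ids} with $\phi^2$ gives $\int Q\phi^2d\mu\le\int|\nabla\phi|_T^2d\mu$.
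\end{proof}

\subsection{Concentration on few levels}

Let $\Phi$ be given by Theorem~\ref{weight}. For $k\in\mathbb Z$, put
\[
 m_k(r)=m\bigl(\{|\Phi-k|\le1\}\cap\BB_r\bigr),\qquad
 \omega_k(t)=\operatorname{sech}\frac{c_0(t-k)}2 .
\]
Note that $|\omega_k'|\le\frac{c_0}2\omega_k$.

\begin{lemma}\label{conc}
For every $\delta\in(0,1]$, we have $\sum_km_k(5R/2)^\delta\le C_\delta$.
\end{lemma}

\begin{proof}
Let $r<r'\le3R$, and let $\phi$ be a cutoff between $\BB_r$ and $\BB_{r'}$. Testing $\Delta_T\Phi\ge c_0|\nabla\Phi|_T^2$ with $\omega_k(\Phi)\phi^2$ gives
\[
 \int\omega_k(\Phi)\phi^2|\nabla\Phi|_T^2\,d\mu\le C\int\omega_k(\Phi)|D\phi|^2\,dm .
\]
Lemma~\ref{sob}, applied to $\omega_k(\Phi)^{1/2}\phi$, then yields
\[
 m_k(r)^{\frac{n-1}n}\le\frac C{(r'-r)^2}\sum_je^{-c_0|j-k|/2}\,m_j(r').
\]
For $0<p\le1$, take $p$th powers and sum over $k$:
\[
 \sum_km_k(r)^{p\frac{n-1}n}\le C(p,r'-r)\sum_jm_j(r')^p .
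\]
Start from $\sum_km_k(3R)\le3\Lambda$ and iterate finitely many times.
\end{proof}

\subsection{The maximum principle}

\begin{proof}[Proof of Theorem~\ref{local}]
We use the weight $\psi=W^{-1}-(2K)^{-1}$, as in \cite{CNS}, and put
\[
 G=\log\frac H{K^2\psi},\qquad\text{so that}\qquad \frac{HW}{K^2}\le e^G\le\frac{2HW}{K^2}.
\]
By \eqref{ids}, $-\Delta_T\log\psi\ge(1+\frac W{2K})Q+|\nabla\log\psi|_T^2$. Combine this with Lemma~\ref{jac} and the inequality $(1-\frac3n)(x+y)^2\le nx^2+y^2$. Where $H\ge2$, we obtain
\[
 \Delta_TG\ge\frac W{2K}Q-n\sum_{|\kappa_i|>H/8}T^{ii}G_i^2 .
\]
The sum of $T^{ii}$ over these indices is at most $64Q/H^2$. Also $H^2W/K\ge K^2e^{2G}/4$. Hence there is $c_1(n)>0$ such that, where $H\ge2$,
\begin{equation}\label{split}
 \nabla G=V+V',\quad|V|\le c_1Ke^G\qquad\Longrightarrow\qquad\Delta_TG\ge-2n|V'|_T^2 .
\end{equation}

Let $L(r)=\sup_{\Sigma\cap\BB_r}G^+$, which is finite for $r\le2R$. We claim that
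\begin{equation}\label{iter}
 L(r)\le\tfrac12L(r')+C_1(r'-r)^{-4}\qquad(R\le r<r'\le2R).
\end{equation}
Iterating along $r_i=(2-0.9^i)R$ then gives $L(R)\le C$, which is the theorem.

Write $L=L(r')$ and $s=r'-r$. We may assume that $L\ge C_1s^{-4}$, with $C_1$ large. Take $\Phi$ from Theorem~\ref{weight} with $J=L/12$. Call $k$ \emph{heavy} if $m_k:=m_k(5R/2)\ge L^{-4(n+1)}$, and \emph{light} otherwise. Lemma~\ref{conc}, with $\delta=1/(16(n+1))$ and with $\delta=1/2$, gives
\[
 \#\{k\text{ heavy}\}\le CL^{1/4},\qquad\sum_{k\text{ light}}m_k\le CL^{-2(n+1)} .
\]

For the heavy levels, put $\Upsilon(t)=\sum_{k\text{ heavy}}\int_{-\infty}^t\omega_k$. Then
\begin{equation}\label{heavy}
 0\le\Upsilon\le CL^{1/4},\qquad0\le\Upsilon'\le C,\qquad
 \Delta_T\Upsilon(\Phi)\ge\tfrac12\Upsilon'(\Phi)\Delta_T\Phi .
\end{equation}

For the light levels, put $\vartheta=\sum_{k\text{ light}}\chi(\Phi-k)$. Take a smooth compact domain in $\Sigma\cap\BB_{5R/2}$ whose interior contains $\Sigma\cap\overline\BB_{2R}$. On it, solve $-\Delta_Tq=H\vartheta$ with zero boundary values. Lemma~\ref{sob} is a Sobolev inequality of dimension $2n$ for the measure $m$. Stampacchia's truncation argument therefore gives
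\[
 0\le q\le C\|\vartheta\|_{L^{n+1}(m)}\le\bar q:=CL^{-2}.
\]
The function $\zeta=-\frac1{2n}\log(1+q/\bar q)$ satisfies
\begin{equation}\label{light}
 -1\le\zeta\le0,\qquad\Delta_T\zeta\ge cL^2H\vartheta+2n|\nabla\zeta|_T^2 .
\end{equation}

Fix $X_0\in\Sigma\cap\BB_r$, and maximize
\[
 \mathcal P=G+L^{1/2}\Upsilon(\Phi)+\zeta-\frac L{s^2}|X-X_0|^2
\]
over $\Sigma\cap\overline\BB_s(X_0)$. Suppose that the maximum is attained at an interior point where $G\ge L/3$. There $H\ge\frac12Ke^{L/3}$, so Theorem~\ref{weight} gives $\Delta_T\Phi\ge cLH$. Moreover, $\nabla G=V-\nabla\zeta$ with
\[
 |V|\le CL^{1/2}Ke^{L/4}+2L/s\le c_1Ke^G .
\]
The value of $\Phi$ is within $\frac12$ of some integer, so $\Upsilon'(\Phi)\ge\frac12$ or $\vartheta\ge1$. Now \eqref{split}, \eqref{heavy} and \eqref{light} give
\[
 0\ge\Delta_T\mathcal P\ge\bigl(cL^{3/2}-CLs^{-2}\bigr)H,
\]
which is impossible for large $C_1$.

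So the maximum is attained on the boundary or at a point where $G<L/3$. In both cases $\max\mathcal P\le L/3+CL^{3/4}$. Thus $G(X_0)\le\mathcal P(X_0)+1\le L/2$, which proves \eqref{iter}.
\end{proof}

\subsection{Completion of the interior estimate}

It remains to bound $\Lambda$ and $K$ for a graph over a ball. For $K$ we follow the integral method for minimal graphs \cite{BDM,Tru}.

\begin{lemma}\label{graph}
Let $u$ be as in Theorem~\ref{main}, let $M=\osc_{B_R}u$, and let $r<R$. Then, with $C=C(n,R,r)$,
\[
 m\bigl(\{|x|<r,\ |u-t|<R\}\bigr)\le C\quad\text{for all }t\in\R,\qquad
 \sup_{B_r}w\le C(1+M).
\]
\end{lemma}

\begin{proof}
Put $\theta=1/W$, so that $\theta\,d\mu=dx$. On the graph,
\[
 \nabla u=e+\theta\nu,\qquad \Delta_Tu=2\theta,\qquad T\nabla u=H\nabla u+\nabla\theta .
\]
Let $\phi=\phi_1(x)\phi_2(x_{n+1})$. Here $\phi_1$ is a cutoff between $B_r$ and $B_{(r+R)/2}$. The function $\phi_2$ is nondecreasing, satisfies $\phi_2'\ge1$ on $[t-R,t+R]$, and has $\|\phi_2\|_{C^2}\le C$. For smooth $\eta$, testing $\Delta_Tu=2\theta$ with $\phi\eta$ gives
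\begin{equation}\label{flux}
 \int\eta\,\partial_e\phi\,dm=-\int\Bigl(\eta\,\bigl(2\theta\phi+H\theta\,\partial_\nu\phi+\nabla\theta\cdot\nabla\phi\bigr)+\phi\,T(\nabla u,\nabla\eta)\Bigr)d\mu .
\end{equation}

Take $\eta=1$. We have $\int\nabla\theta\cdot\nabla\phi\,d\mu=-\int\Delta_\Sigma\phi\,dx$ and $|\Delta_\Sigma\phi|\le CH$. So the right side of \eqref{flux} is at most $C\int_{B_{(r+R)/2}}H\,dx$. This is bounded because $H=\dv(Du/W)$, and the first assertion follows.

Summing over heights shows that the part of the graph over any smaller ball has $m$-measure at most $C(1+M)$. Testing \eqref{ids} with the square of a horizontal cutoff gives the same bound for $\int|\nabla w|_T^2\,d\mu$.

Now take $\eta=w$ in \eqref{flux}. Since $w\theta\le1$ and $|\nabla w|\le\sqrt H\,|\nabla w|_T$, the integrand on the right is bounded by $C(H+|\nabla w|_T^2)$. Therefore
\[
 \int_{\{|x|<r,\ |u-t|<R\}}w\,dm\le C(1+M).
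\]
Finally, $w\ge0$ and $\Delta_Tw\ge0$. Moser iteration in ambient balls, using Lemma~\ref{sob} and $T\le2H$, bounds $w$ by its local $L^1(m)$ norm. Since $r<R$ was arbitrary, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X_0$ be a point of the graph over $B_{R/2}$. Let $\Sigma$ be the component through $X_0$ of the graph in $\BB_{R/4}(X_0)$. By Lemma~\ref{graph}, $\int_\Sigma H\le C(n,R)$, and Theorem~\ref{local} gives \eqref{quad}. For \eqref{expo}, apply \eqref{quad} on the balls $B_{R/4}(x_0)$ with $x_0\in B_{R/2}$, and use the bound for $w$ on $B_{3R/4}$.
\end{proof}

\section{Sharpness}\label{ex}

\subsection{Thin tubes}

\begin{proof}[Proof of Theorem~\ref{sharp}(a)]
Consider the surface of revolution about the vertical axis whose radius is $\varepsilon\cos s$, where $s$ is arclength along the upward meridian. Its Gauss curvature is $1$, so its product with $\R^{n-2}$ satisfies \eqref{eq}. Take the component in a ball of radius $4R\le1/4$ centered at a point with $s=-\pi/4$. There $W=1/(\varepsilon|\sin s|)$ and $H\simeq|\kappa|\simeq1/\varepsilon$, while the area is $O(\varepsilon)$. Thus $\Lambda$ stays bounded and $W|\kappa|\ge cK^2$ as $\varepsilon\to0$.
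\end{proof}

\subsection{Barriers near a stable cone}

For (b) we use a stable scalar-flat cone, of the kind studied by Barbosa and do Carmo \cite{BdC}, and barriers in the spirit of \cite{BDG}. By scaling, it suffices to treat $\sigma_2(\kappa)=\lambda$ in $B_1$ for each small $\lambda>0$.

Write $x=(x',x'')\in\R^5\times\R^4$ and $r=|x|$, and let $\theta=\arctan(|x'|/|x''|)$. Put
\[
 \alpha_\pm=1\pm\frac1{\sqrt2},\qquad
 f=\bigl(\alpha_+|x'|^2\bigr)^{7/4}-|x''|^{7/2}=r^{7/2}F(\theta).
\]
The function $F$ is increasing, and its zero $\theta_0$ defines the cone $\{f=0\}$.

\begin{lemma}\label{cone}
For the normal $Df/|Df|$, the curvatures of the level sets of $f$ lie in $\Gamma_2$ where $f>0$, and outside $\overline{\Gamma}_2$ where $f<0$. On the cone, $H>0$, $\sigma_2=0$ and $\partial_\theta\sigma_2>0$.
\end{lemma}

\begin{proof}
Where $x''=0$, the curvatures are a positive multiple of $(1,1,1,1,0,0,0,0)$. Elsewhere put $y^4=\alpha_+|x'|^2/|x''|^2$, with $y\ge0$, and $\alpha=\alpha_+y^3$. Up to a positive factor, the curvatures are $\alpha$ (four times), $-1$ (three times), and
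\[
 k=-\frac{5\alpha(y^7-1)}{2(1+\alpha_+y^{10})}.
\]
If $4\alpha<3$, the first seven have negative sum, so the vector lies outside $\overline\Gamma_2$. If $4\alpha\ge3$, its $\sigma_2$ equals
\[
 6(\alpha-\alpha_+)(\alpha-\alpha_-)+k(4\alpha-3)=6(\alpha-\alpha_+)(\alpha-\alpha_-)(1-Z),
\]
where
\[
 Z=\frac5{12}\cdot\frac{y^7-1}{y^3-1}\cdot\frac{4\alpha-3}{\alpha-\alpha_-}\cdot\frac{y^3}{1+\alpha_+y^{10}} .
\]
Since $\sigma_2>0$ and $4\alpha>3$ force $H>0$, it suffices to prove $Z<1$.

First, $\frac{y^7-1}{y^3-1}\le\frac76(1+y^4)$, because $6y^3\le1+y+y^2+y^4+y^5+y^6$. Next, use Young's inequality
\[
 y^j\le\tfrac jN\,y_0^{j-N}y^N+\bigl(1-\tfrac jN\bigr)y_0^j
\]
with $(N,y_0)=(5,0.975)$ and with $(N,y_0)=(10,1.04)$. It gives, respectively,
\[
 6.83y^3+0.8y^2\le4.66y^5+3,\qquad 1.33(y^5+y^9)\le0.999+1.698y^{10}.
\]
The first of these implies $4\alpha-3\le2.73\,y^2(\alpha-\alpha_-)$. Since $\frac5{12}\cdot\frac76\cdot2.73<1.33$, the second gives $Z\le0.999$.
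\end{proof}

We now bend the cone so that it has $\sigma_2=\lambda$. Its curvatures are $\alpha_+^{1/2}/r$ (four times), $-\alpha_+^{-1/2}/r$ (three times) and $0$. Hence $Q=6H/r^2$. Under a radial normal displacement $\phi$, the first variation of $\sigma_2$ is
\[
 -\Delta_T\phi-Q\phi=-H\bigl(\phi''+6\phi'/r+6\phi/r^2\bigr).
\]
For the hypersurface $\theta=\theta_0+\psi(\log r)$, the quantity $r^2\sigma_2$ is a smooth function of $(\psi,\dot\psi,\ddot\psi)$. Taking $\phi=r\psi$ shows that its linear part is $-rH(\ddot\psi+7\dot\psi+12\psi)$.

With $\xi=\lambda r^2$, the equation $\sigma_2=\lambda$ is therefore an autonomous system for $(\psi,\dot\psi,\xi)$. Its eigenvalues at the origin are $-3,-4,2$. The unstable manifold gives a solution $\psi=\psi_0(\lambda r^2)$, where $\psi_0$ is smooth and $\psi_0(0)=0$. Put
\[
 \tilde f=r^{7/2}\bigl(F(\theta)-F(\theta_0+\psi_0(\lambda r^2))\bigr).
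\]
The zero set of $\tilde f$ has $\sigma_2=\lambda$ for $0<r\le1$. If $n>9$, extend $f$ and $\tilde f$ to be independent of the remaining variables.

\begin{lemma}\label{barrier}
Let $\lambda,\delta>0$ be small. For $\varepsilon>0$, define $u_\pm=\pm\delta^{-1}\log(\pm\tilde f/\varepsilon)$ on $B_1\cap\{\pm\tilde f>0\}$. Then $u_+$ is admissible with $\sigma_2>\lambda$. At no point is $u_-$ admissible with $\sigma_2\ge\lambda$.
\end{lemma}

\begin{proof}
The graph of $u_\pm$ is the zero set of $\tilde f\mp\varepsilon e^{\pm\delta x_{n+1}}$. On the graph, the first two vertical derivatives of this function are $\mp\delta\tilde f$ and $-\delta^2\tilde f$. Hence $r\kappa[u_\pm]$ is a continuous function of $(\theta,\xi,\eta)$, where $\eta=\pm\delta r$. At $\xi=\eta=0$ it is described by Lemma~\ref{cone}. Away from $\theta_0$, the assertions follow by compactness.

Near $\theta_0$, the quantity $r^2\sigma_2-\xi$ is a smooth function of $(\theta,\xi,\eta)$ with positive $\theta$-derivative. It vanishes at $\theta=\theta_0+\psi_0(\xi)$, since the vertical derivatives vanish there. So it has the sign of $\tilde f$. In this region we also have $H>0$.
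\end{proof}

\subsection{Solutions with large curvature}

\begin{proof}[Proof of Theorem~\ref{sharp}(b)]
Fix $\lambda<1/16$ and $\delta<1$ as in Lemma~\ref{barrier}. Given $\phi\in C^\infty(\overline B_1)$, put $b=1+\sup|D\phi|+\sup|D^2\phi|$. The convex function $\phi+b(|x|^2-1)$ has at least $n-1$ principal curvatures not less than $1/4$. It is therefore a strict admissible subsolution with boundary values $\phi$.

When such a subsolution exists and $\lambda<\frac{n-2}n\sigma_2(\kappa[\partial B_1])$, Ivochkina's theorem \cite[Theorem 4.1]{Iv} gives an admissible $u\in C^\infty(B_1)\cap C^2(\overline B_1)$ with $\sigma_2(\kappa[u])=\lambda$ and $u=\phi$ on $\partial B_1$. The theorem is used in the same form in \cite[Section 4.3]{QY}. Comparison gives
\[
 |u-\phi|\le b(1-|x|^2),\qquad \min\phi-1\le u\le\max\phi .
\]
Since $\Delta_Tw\ge0$, the gradient is largest on the boundary. Hence $|Du|\le3b$.

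For small $\varepsilon$ we make two choices of $\phi$. The first is a smooth function within $1/(2\delta)$ of $\delta^{-1}\operatorname{arsinh}(\tilde f/\varepsilon)$ in $C^0$. The second is a smooth function within $1$ of $\tilde f/(\delta\varepsilon)$ in $C^2$. They give, respectively,
\begin{equation}\label{sizes}
 \osc u\le C\log(1/\varepsilon),\qquad |Du|\le C/\varepsilon .
\end{equation}
In both cases $u_+\le\phi$ and $\phi\le u_-$ wherever these functions are defined, and $u_\pm\to\mp\infty$ as $\tilde f\to0$. By Lemma~\ref{barrier}, neither $u-u_+$ nor $u_--u$ has an interior minimum. So $u_+\le u$ and $u\le u_-$. It follows that
\begin{equation}\label{trap}
 |\tilde f|\le3\varepsilon\quad\text{on }\{|u|\le1\}.
\end{equation}

Put $\ell=\varepsilon^{2/7}$. The ball $B_{C\ell}$ contains points with $\tilde f=\pm\varepsilon$, and at these points $\pm u\ge0$. Hence $u(x_0)=0$ for some $x_0\in B_{C\ell}$.

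We claim that $\sup_{B_{1/2}}|\kappa[u]|\ge c/\ell$ for all small $\varepsilon$. Otherwise, dilate the graphs by $1/\ell$ along a sequence $\varepsilon\to0$ for which the dilated curvatures tend to zero. The sheets through $(x_0/\ell,0)$ subconverge to an affine hyperplane. By \eqref{trap}, $|f|\le3$ on this hyperplane. By homogeneity, the quadratic form $\alpha_+|x'|^2-|x''|^2$ then vanishes on the parallel linear hyperplane. This is impossible, since the form has rank nine.

Thus $\sup_{B_{1/2}}|\kappa[u]|\ge c\,\varepsilon^{-2/7}$. Together with \eqref{sizes}, this proves (b).
\end{proof}

\end{document}
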